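\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
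\newcommand{\lo}{\mathrm{lo}}
\newcommand{\md}{\mathrm{mid}}
\newcommand{\hi}{\mathrm{hi}}

\begin{document}

\title{The Quantum Communication Complexity of Exactly Optimal Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many qubits a seller must exchange with a single strategic buyer to run a revenue-maximizing multi-item auction. Rubinstein and Zhou showed that a mechanism with $B$ possible bundles can be replaced by an incentive compatible protocol that uses $O(\log B)$ qubits in expectation. Their protocol gives up an arbitrarily small fraction of the revenue and threatens the buyer with a large fine. We determine the cost of giving up nothing: it is $\Theta(\sqrt B)$ qubits.
\begin{itemize}
\item Every incentive compatible mechanism can be implemented exactly, by an exactly incentive compatible protocol, with $O(\sqrt B)$ qubits in expectation. The best previous bound was the classical $O(B\log B)$.
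\item No interactive protocol does better, however large its finite fines are. Exactly optimal revenue for $n$ items takes $\Theta(\sqrt n)$ qubits for a unit-demand buyer, and $\Theta(2^{n/2})$ qubits for a submodular or general combinatorial buyer.
\end{itemize}
We also strengthen the $O(\log B)$-qubit protocol itself. For values in $[0,1]$ and incentive error $\varepsilon$, we reduce the fine from $O(B/\varepsilon^2)$ to $O(B/\log B+\varepsilon^{-1}\log^2B)$.
\end{abstract}

\section{Introduction}

We study the communication needed to sell $n$ items to one buyer whose valuation is drawn from a known prior. A revenue-maximizing seller may have to offer a huge menu of lotteries~\cite{MV07,HN19}, and naming a line of the menu can take arbitrarily many bits~\cite{BGN22}. The buyer could sample his own lottery and announce the result, but he would announce the result that he likes best. We therefore ask for protocols that are \emph{incentive compatible} (IC): no buyer gains by deviating.

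Two general protocols are known for a mechanism that allocates one of $B$ bundles to a buyer with values in $[0,U]$.
\begin{itemize}
\item \textbf{Exact but long.} Rubinstein and Zhao~\cite{RZ21} implement the mechanism exactly with $O(B\log B)$ classical bits in expectation. They also show that $\Omega(n)$ bits are necessary for unit-demand buyers, where $B=n+1$.
\item \textbf{Short but approximate.} Rubinstein and Zhou~\cite{RZ25} use only $O(\log B)$ qubits in expectation. Their protocol is $\varepsilon$-IC and relies on a fine of $2BU^3/\varepsilon^2$. Discounting the payments makes it IC and retains a $(1-\delta)$-fraction of the revenue, for any chosen $\delta>0$.
\end{itemize}
The quantum communication cost does not depend on $\delta$, which suggests that the loss could be removed. This is the question we address.
\begin{quote}
How much quantum communication does exactly optimal revenue require?
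\end{quote}
The known lower bound does not answer it. For unit-demand values in $[0,1]$, \cite{RZ25} prove that, in the worst case over priors, a protocol that obtains a constant fraction of the optimal revenue with expected communication $K$ and payments at most $P$ must have
\begin{equation}\label{eq:RZ}
K\cdot P=\Omega(n).
\end{equation}
This places no restriction on $K$ once $P$ is large.

\subsection{Our Contributions}

We work in the model of~\cite{RZ25}, recalled in Section~\ref{sec:model}. In particular, a protocol has finitely many outcomes, so its payments are bounded, but the bound may be arbitrary. We abbreviate ``individually rational'' to IR.

\subsubsection{Exactly Optimal Revenue}

Our first result is a quadratic speed-up that preserves the mechanism exactly.

\begin{theorem}[Exact quantum auction protocols]\label{thm:exact}
Let $\cM$ be an IC and IR mechanism that allocates one of $B$ bundles to a buyer with values in $[0,U]$, and let $P\ge U$. There is an IC and IR quantum auction protocol that implements $\cM$, never charges more than $P$, and uses
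\[
O\big(\sqrt B+BU/P\big)
\]
qubits in expectation. In particular, $O(\sqrt B)$ qubits and payments of $O(U\sqrt B)$ suffice.
\end{theorem}

For $P=U$ the protocol is classical and uses $O(B)$ bits. Our second result shows that raising the payments beyond $U\sqrt B$ does not help. In particular, the main theorem of~\cite{RZ25} is false for $\delta=0$, by an exponential margin.

\begin{theorem}[Exact optimality requires $\Omega(\sqrt B)$ qubits]\label{thm:lower}
For every sufficiently large $n$ there is a finitely supported prior over unit-demand valuations on $n$ items for which every IC and IR quantum auction protocol with optimal revenue uses $\Omega(\sqrt n)$ qubits in expectation. For monotone submodular valuations the same holds with $\Omega(2^{n/2})$ qubits. These bounds do not depend on the maximum payment, and the expectation may include the buyer's type.
\end{theorem}

For unit-demand buyers it suffices to allocate at most one item, and in general $B\le2^n$. Together with~\eqref{eq:RZ}, the two theorems therefore give tight bounds.

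\begin{corollary}[The cost of exact optimality]
In the worst case over priors with values in $[0,1]$, the expected quantum communication of exactly optimal auctions is:
\begin{itemize}
\item $\Theta(2^{n/2})$ for submodular, XOS, subadditive, and general combinatorial valuations;
\item $\Theta(\sqrt n)$ for unit-demand valuations;
\item $\Theta(\sqrt n+n/P)$ for unit-demand valuations when payments are capped at $P$, for every $P\ge1$.
\end{itemize}
\end{corollary}

\subsubsection{Approximately Optimal Revenue with Smaller Fines}

Below $\sqrt B$ qubits some error is unavoidable. Our third result makes this error much cheaper to control. The case $K=\log B$ contains the main theorem of~\cite{RZ25}, with a smaller fine.

\begin{theorem}[Approximate protocols with smaller fines]\label{thm:approx}
Let $\cM$, $B$, and $U$ be as in Theorem~\ref{thm:exact}, and let $\log B\le K\le B$. Each of the following can be achieved with $O(K)$ qubits in expectation.
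\begin{enumerate}
\item For any $\varepsilon>0$: an $\varepsilon$-IC and IR protocol that implements $\cM$ with payments
\[
O\big((UB+U^2\varepsilon^{-1}\log^3B)/K\big).
\]
\item For any prior on which $\cM$ has revenue $R>0$, and any $\delta\in(0,1)$: an IC and IR protocol with revenue at least $(1-\delta)R$, whose payments obey the same bound with $\varepsilon=\delta^2R$.
\end{enumerate}
\end{theorem}

For every $\varepsilon\ge U\log^3B/B$, the product of communication and maximum payment is thus $O(UB)$, which is the order of the lower bound~\eqref{eq:RZ}. We do not know whether the dependence on smaller $\varepsilon$ is optimal. The priors in Theorem~\ref{thm:lower} are correlated, and the case of independent items remains open.

\subsection{Key Takeaway: Fines Cannot Deter Small Quantum Deviations}

A classical buyer who lies with probability $\lambda$ gains $O(\lambda)$, and a test that catches the lie does so with probability proportional to $\lambda$. A large enough fine then deters him. A quantum buyer who rotates his message by an angle $\lambda$ may also gain an amount proportional to $\lambda$. However, a test that the honest message always passes catches him with probability only $O(\lambda^2)$, so no finite fine deters all small rotations.

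An exactly IC protocol must therefore cancel the first-order gain through its allocation rule. Our protocol shows how to do so, and our lower bound shows that this requirement alone costs $\Omega(\sqrt B)$ qubits. Finiteness is essential here: a random fine of infinite mean would bring the cost back to $O(\log B)$ (Remark~\ref{rem:infinite}).

\subsection{Additional Related Works}

The communication cost of incentives was formalized by Fadel and Segal~\cite{FS09}. Our protocols build directly on~\cite{RZ21}, which streams the digits of a lottery until a random stopping time, and on~\cite{RZ25}, which encodes a lottery in amplitudes and occasionally audits the encoding. Testing for the symmetric subspace goes back to~\cite{BBD97}. Removing bias by a randomly stopped telescoping sum is familiar from Bernoulli factories and multilevel Monte Carlo~\cite{NP05,RG15}; see~\cite{DJR15} for quantum Bernoulli factories.

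The deviation in our lower bound, a rotation of the buyer's own memory, is in the spirit of the attacks on quantum bit commitment~\cite{LC97,May97}. A quadratic gap between advantage and detection also appears in quantum bit escrow~\cite{ATVY00}. Our hard menu uses the moment curve to make every two lotteries adjacent~\cite{Gal63}. Such polytopes are Minkowski indecomposable~\cite{She63}, a property that Lahr and Niemeyer~\cite{LN24} relate to extremal mechanisms. Our final rank bound is similar in spirit to Nayak's bound for random access codes~\cite{Nay99}, but it concerns matrices that need not be positive semidefinite.

\subsection{Organization}

Sections~\ref{sec:prelimQ}--\ref{sec:model} fix notation and the model, and Section~\ref{sec:overview} outlines the proofs. Part~\ref{part:upper} contains the protocols: a common framework in Section~\ref{sec:digits}, the exact protocol in Section~\ref{sec:exact}, and the approximate one in Section~\ref{sec:approx}. Part~\ref{part:lower} contains the lower bound: the hard priors in Section~\ref{sec:prior} and the analysis of protocols in Section~\ref{sec:lower}.

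\section{Preliminaries I: Quantum}\label{sec:prelimQ}

\paragraph{Matrices.}
We write $\|\cdot\|$, $\|\cdot\|_1$, and $\|\cdot\|_2$ for the operator, trace, and Frobenius norms, and $[X,Y]=XY-YX$. A Hermitian matrix splits into positive and negative parts as $G=G_+-G_-$. We use the Powers--St{\o}rmer inequality~\cite{PS70}:
\begin{equation}\label{eq:PS}
\|X-Y\|_2^2\le\|X^2-Y^2\|_1\qquad\text{for all }X,Y\succeq0.
\end{equation}
A partial trace does not increase the trace norm, and tracing out one qubit at most doubles the rank. If $X$ acts only on $\cS$, then $\Tr_\cS(XY)=\Tr_\cS(YX)$. For vectors $W,\Phi\in\cS\otimes\cH$, the rank of $\Tr_\cS(W\Phi^\dagger)$ is at most the Schmidt rank of $\Phi$.

\paragraph{Copies of a distribution.}
Let $\Delta_D$ be the set of distributions on $[D]$. For $y\in\Delta_D$ put $\psi_y=\sum_a\sqrt{y_a}\,|a\rangle\in\C^D$. We identify $w\in\R^D$ with the diagonal observable $\sum_aw_a|a\rangle\langle a|$, and write $w^{(i)}$ for this observable on the $i$-th factor of $(\C^D)^{\otimes k}$. The permutation-invariant vectors form the symmetric subspace $\Sym^k$, of dimension $\binom{k+D-1}{k}$. Logarithms are to base $2$ unless marked.

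\section{Preliminaries II: Mechanism Design}

A \emph{type} is a function $v:2^{[n]}\to[0,U]$ with $v(\emptyset)=0$, extended to lotteries by taking expectations. It is \emph{unit-demand} if $v(S)=\max_{i\in S}v(\{i\})$. It is \emph{submodular} if
\[
v(S\cup\{i\})+v(S\cup\{j\})\ge v(S\cup\{i,j\})+v(S)\qquad\text{for all distinct }i,j\notin S.
\]

A \emph{mechanism} $\cM=(\cA,\cQ)$ assigns to each type in a given type space a lottery $\cA(v)$ over bundles and an expected payment $\cQ(v)\ge0$. The buyer's utility is $u(v)=v(\cA(v))-\cQ(v)$. The mechanism is IR if $u(v)\ge0$ for all $v$, and IC if $u(v)\ge v(\cA(v'))-\cQ(v')$ for all $v,v'$. Its revenue under a prior is $\E[\cQ(v)]$, and the \emph{optimal revenue} is the supremum over IC and IR mechanisms. We assume $B\ge2$ throughout.

\section{Quantum Auction Protocols}\label{sec:model}

We follow~\cite{RZ25}, in the version where the parties may add fresh qubits to their memories as the protocol proceeds. The parties start unentangled and take turns sending one qubit, beginning with the seller. Longer messages are sent one qubit at a time and answered with dummy qubits.

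\paragraph{The seller's operations.}
The seller is not strategic. She has a finite set of \emph{outcomes}, each consisting of a bundle and a non-negative payment. On each turn she measures her qubits with Kraus operators $A_o$, one for each outcome $o$, and one further operator $A_\perp$. On result $o$ the protocol ends with that outcome, and on result $\perp$ she sends a qubit. The protocol must end with probability $1$ whatever the buyer does.

\paragraph{The buyer's operations.}
On each turn the buyer applies a unitary of his choice to his qubits and sends one of them. By deferring measurements, we can describe all strategies of both parties in this form.

\begin{definition}[Quantum auction protocols~\cite{RZ25}]
A protocol consists of the seller's measurements and a suggested strategy for each type. It \emph{implements} the mechanism given by the lotteries and expected payments of the suggested strategies, and it is IR if that mechanism is. It is \emph{$\varepsilon$-IC} if no type can raise his expected utility by more than $\varepsilon$ with any other strategy, and IC if this holds for $\varepsilon=0$.
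\end{definition}

The communication of a run is the number of qubits sent in both directions. Our upper bounds on its expectation hold for every buyer strategy. Our lower bound holds for the suggested strategies, averaged over the prior.

\section{Technical Overview}\label{sec:overview}

\subsubsection*{Technical highlights: the exact protocol}

After a discretization, the task is to sample from a distribution $y$ that the buyer knows and that takes $O(B)$ bits to describe. The buyer streams copies of $\psi_y$. The seller usually stops early, and occasionally asks for $y$ and audits the copies. The first-order gain vanishes precisely when the honest state is an eigenvector of the buyer's payoff observable.

Measuring a random one of $k$ copies makes the honest state an eigenvector up to error $1/\sqrt k$. To cancel this error, later stages must give \emph{negative} weight to the earlier copies. A random choice of copy cannot do that, but a joint measurement can. On symmetric states it can imitate any weights $\alpha_i$ with $\sum\alpha_i=1$ and $\sum\alpha_i^2\le1$. This lets a stage with $k$ copies correct all earlier stages, even though it is reached with probability only about $1/\sqrt k$. The stages stop at $k\approx B$, where the buyer may as well send $y$, and the expected cost is $O(\sqrt B)$.

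\subsubsection*{Technical highlights: the lower bound}

We construct a prior that forces the menu to contain exponentially many specified lotteries. For any two of them, many types find both optimal. Such a type can run the two strategies in superposition and rotate slightly between them at any time $t$, and the derivative of his utility must vanish.

These conditions define a matrix $\Lambda_t$ whose blocks are indexed by pairs of distinct lotteries. It evolves like a density matrix of the buyer's memory, except that it loses no weight when the seller terminates. We fill in its diagonal so that its rank is $O(2^t)$ and most diagonal blocks have trace $1$. If the protocol is unlikely to last until time $t$, the completed matrix nearly commutes with a rich family of diagonal matrices, which forces its rank to be exponentially large. It follows that the protocol lasts for $\Omega(B)$ steps with probability $\Omega(1/\sqrt B)$.

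\part{Protocols}\label{part:upper}

\section{From One Digit to a Whole Mechanism}\label{sec:digits}

Fix an IC and IR mechanism $\cM$ with $B$ bundles. By IR, $\cQ(v)\le U$. As in~\cite{RZ21,RZ25}, we replace the payment by a random payment in $\{0,U\}$ with the same mean. Then $\cM$ gives each type a distribution $x(v)\in\Delta_D$ over $D=2B$ outcomes. Let $w_v\in[-U,U]^D$ list the utilities of type $v$ for these outcomes. IC says that $w_v\cdot x(v')\le w_v\cdot x(v)$ for all $v,v'$.

\paragraph{Digits.}
Call the elements of $\cY=\{y\in\Delta_D:3Dy\in\mathbb Z^D\}$ \emph{digits}. There are $\binom{4D-1}{D-1}\le2^{4D}$ of them. For any $x\in\Delta_D$ we have $\sum_a\lfloor4Dx_a\rfloor\ge3D$, so some digit $y$ satisfies $3y\le4x$ coordinatewise. Then $4x-3y\in\Delta_D$, and iterating gives an expansion
\[
x=\sum_{r\ge1}3\cdot4^{-r}y_r,\qquad y_r\in\cY.
\]
Fix such an expansion of each $x(v)$. A finite sequence of digits is \emph{valid} if it is a prefix of one of these expansions. If all prefixes of $(y_r)_{r\ge1}$ are valid, then its sum is a limit of points $x(v')$. Hence, for every type $v$,
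\begin{equation}\label{eq:valid}
\sum_{r\ge1}3\cdot4^{-r}\,w_v\cdot y_r\le w_v\cdot x(v).
\end{equation}

\paragraph{Gadgets.}
We add two outcomes that allocate nothing: \emph{void}, with payment $0$, and \emph{fine}, with payment $P$.

\begin{definition}[Gadget]
A gadget with $J\ge0$ stages has registers $R_1,\dots,R_J$ of $m_1,\dots,m_J$ qubits, and an honest state on these registers for each $y\in\cY$. For $1\le j\le J$, \emph{stage $j$} is a measurement of $R_1,\dots,R_j$ that does not depend on $y$. Stage $J+1$, the \emph{audit}, is a measurement of all the registers that may depend on $y$. Each measurement returns an element of $[D]$, void, or fine. To run the gadget, perform stage $j$ with probability $p_j$, where $p_j=2^{-j}$ for $j\le J$ and $p_{J+1}=2^{-J}$.

For $w\in[-U,U]^D$, let $O_y(w)$ be the observable that gives the expected payoff of a run, where outcome $a$ is worth $w_a$, void is worth $0$, and fine is worth $-P$. The gadget is \emph{$\varepsilon$-sound} if, for every $y$, the honest state yields outcome distribution $y$ and
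\[
O_y(w)\preceq(w\cdot y+\varepsilon)I\qquad\text{for all }w\in[-U,U]^D.
\]
\end{definition}

\begin{lemma}[From gadgets to protocols]\label{lem:compile}
An $\varepsilon$-sound gadget yields an $\varepsilon$-IC and IR protocol that implements $\cM$ with payments in $\{0,U,P\}$ and expected communication
\[
O\Big(2^{-J}D+\sum_{j=1}^J2^{-j}m_j\Big).
\]
\end{lemma}

\begin{proof}
There is a message $(r,j)$ for each $r\ge1$ and $1\le j\le J+1$. For $j\le J$ it is the register $R_j$ of the $r$-th copy of the gadget. Message $(r,J+1)$ is a classical string of $m_{J+1}=4D$ bits. The buyer sends message $(r,j)$ in \emph{epoch} $r+j-1$, with a fixed order inside each epoch.

\paragraph{Seller's strategy.}
The seller privately draws $r$ with probability $3\cdot4^{-r}$ and, independently, $j$ with probability $p_j$. She stops after epoch $r+j-1$ and performs stage $j$ on the $r$-th copy of the gadget. (She can draw these numbers lazily, with one stopping coin per epoch.)

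If $j=J+1$, she first decodes messages $(1,J+1),\dots,(r,J+1)$, in order, into digits $y_1,\dots,y_r$. Whenever a message does not encode a valid extension of the digits so far, she substitutes the first valid extension in a fixed order. She then audits with $y=y_r$. In all cases the messages she needs have arrived by the time she stops.

\paragraph{Buyer's suggested strategy.}
Type $v$ sends the digits $y_r$ of $x(v)$, and prepares the $r$-th copy of the gadget in the honest state for $y_r$. The outcome distribution is $\sum_r3\cdot4^{-r}y_r=x(v)$. So the protocol implements $\cM$ and is IR.

\paragraph{$\varepsilon$-IC.}
The seller sends only dummy qubits, and her stopping time does not depend on the messages. A buyer strategy therefore matters only through the states $\rho_1,\rho_2,\dots$ of the messages he would send in the first $1,2,\dots$ epochs. Each of these states is a marginal of the next. The digit messages are only ever measured in the computational basis, so we may take them to be classical. They decode to a random sequence $(y_r)$ all of whose prefixes are valid.

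Suppose that the seller draws $r$. The outcome distribution of each stage can be computed from the single state $\rho_{r+J}$. Conditioned on the first $r$ digit messages, the buyer's utility is the expectation of $O_{y_r}(w_v)$ in some state, and hence is at most $w_v\cdot y_r+\varepsilon$. Averaging over the messages and over $r$, and using~\eqref{eq:valid}, bounds his utility by $w_v\cdot x(v)+\varepsilon$.

\paragraph{Communication complexity.}
Since $\Pr[j\ge i]\le2^{1-i}$ for every integer $i$, epoch $e$ is reached with probability at most $\sum_r3\cdot4^{-r}2^{r-e}=3\cdot2^{-e}$. The expected number of qubits sent by the buyer is thus at most
\[
\sum_{r\ge1}\sum_{j=1}^{J+1}3\cdot2^{-(r+j-1)}m_j=6\sum_{j=1}^{J+1}2^{-j}m_j,
\]
and the seller sends equally many dummy qubits.
\end{proof}

\section{Exactly IC Quantum Protocols}\label{sec:exact}

\begin{theorem*}[Theorem~\ref{thm:exact} restated]
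For every $P\ge U$, the mechanism $\cM$ is implemented by an IC and IR protocol with payments at most $P$ and expected communication $O(\sqrt B+BU/P)$.
\end{theorem*}

We first construct the measurements, and then assemble them into a $0$-sound gadget.

\subsection{Two Measurements}

The first measurement behaves like measuring copy $i$ with probability $\alpha_i$, although some $\alpha_i$ may be negative. We need this as an identity between vectors, since equality of outcome probabilities would not control deviations.

\begin{lemma}[Signed mixtures]\label{lem:signed}
Let $k\ge2$ and $\alpha\in\R^k$, with $\sum_i\alpha_i=1$ and $\sum_i\alpha_i^2\le1$. There are operators $G_1,\dots,G_D\succeq0$ on $(\C^D)^{\otimes k}$ with $\sum_aG_a\preceq I$ such that
\[
\sum_aw_aG_a\Psi=\sum_i\alpha_iw^{(i)}\Psi\qquad\text{for all }w\in\R^D,\ \Psi\in\Sym^k.
\]
\end{lemma}

\begin{proof}
Let $\tau_i$ swap copies $1$ and $i$, with $\tau_1=I$. Let $\Pi$ project onto $\C^D\otimes\Sym^{k-1}$. Define
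\[
T=\sum_i\alpha_i\tau_i\Pi,\qquad G_a=T\big(|a\rangle\langle a|\otimes I\big)T^\dagger.
\]
Let $\xi$ be a unit vector in the range of $\Pi$. For $i\ne j$ the permutation $\tau_i\tau_j$ moves position $1$, so it equals $\pi\tau_2\pi'$ for some permutations $\pi,\pi'$ that fix position $1$. Both of these fix $\xi$. Thus $\langle\tau_i\xi,\tau_j\xi\rangle$ equals the same real number $\gamma=\langle\xi,\tau_2\xi\rangle\le1$ for all $i\ne j$, and
\[
\|T\xi\|^2=(1-\gamma)\sum_i\alpha_i^2+\gamma\Big(\sum_i\alpha_i\Big)^2\le1.
\]
It follows that $\sum_aG_a=TT^\dagger\preceq I$.

If $\Psi$ is symmetric, then $T^\dagger\Psi=\Psi$ and $w^{(1)}\Psi$ lies in the range of $\Pi$. Therefore $\sum_aw_aG_a\Psi=Tw^{(1)}\Psi=\sum_i\alpha_iw^{(i)}\Psi$.
\end{proof}

The second measurement uses knowledge of $y$ to amplify the sampling error of $k$ copies by a factor of order $\sqrt k$, with either sign.

\begin{lemma}[Amplifying audit]\label{lem:audit}
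Let $y\in\Delta_D$, $\Psi=\psi_y^{\otimes k}$, and $\beta\in\R$ with $\beta^2\le k/4$. There are operators $F_1,\dots,F_D\succeq0$ with $I-\sum_aF_a\succeq\frac34(I-\Psi\Psi^\dagger)$ such that, for all $w\in\R^D$,
\[
\sum_aw_aF_a\Psi=(w\cdot y)\Psi+\beta\Big(\frac1k\sum_iw^{(i)}-w\cdot y\Big)\Psi.
\]
\end{lemma}

\begin{proof}
Write $\psi=\psi_y$. Define $V$ by $V\psi=0$ and
\[
V\chi=\frac1{\sqrt k}\sum_{i=1}^k\psi^{\otimes(i-1)}\otimes\chi\otimes\psi^{\otimes(k-i)}\qquad\text{for }\chi\perp\psi.
\]
The summands are orthogonal to each other and to $\Psi$, so $V$ maps $\psi^\perp$ isometrically into $\Psi^\perp$. Put $T=\Psi\psi^\dagger+(\beta/\sqrt k)V$ and $F_a=T|a\rangle\langle a|T^\dagger$. Then
\[
\sum_aF_a=\Psi\Psi^\dagger+\frac{\beta^2}kVV^\dagger\preceq\Psi\Psi^\dagger+\frac14(I-\Psi\Psi^\dagger).
\]
Since $T^\dagger\Psi=\psi$, we have $\sum_aw_aF_a\Psi=Tw\psi$. The identity follows by writing $w\psi=(w\cdot y)\psi+(w-w\cdot y)\psi$, where the second term is orthogonal to $\psi$.
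\end{proof}

\subsection{Quantum Protocol}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
If $P<6U$, use the gadget with $J=0$, whose audit simply samples from $y$. It is $0$-sound and never fines, and Lemma~\ref{lem:compile} gives a classical protocol of cost $O(D)$. Otherwise set
\[
J_0=\lceil\log_4D\rceil,\qquad J=\min\big\{J_0,\lfloor\log(P/3U)\rfloor\big\},\qquad k_j=4^{j+1}\quad(1\le j\le J).
\]

\paragraph{Buyer's suggested strategy.}
The honest state is $\Psi=\psi_y^{\otimes k_J}$, with the first $k_j$ copies in $R_1,\dots,R_j$. The copies in a single register are in a symmetric state, so they can be encoded in $m_j\le1+\log\binom{k_j+D-1}{k_j}$ qubits. The seller decodes each register with a fixed channel that inverts this encoding. Any message decodes to some state on $(\C^D)^{\otimes k_J}$, so it suffices to prove soundness on that space.

\paragraph{Seller's strategy.}
Let $u_j$ be the uniform probability vector on the first $k_j$ copies, with $u_0=0$. Stage $j\le J$ is the measurement of Lemma~\ref{lem:signed} on the first $k_j$ copies, with
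\[
\alpha=u_j+(2^j-2)(u_j-u_{j-1}).
\]
The remaining effect $I-\sum_aG_a$ gives the void outcome. For $j=1$ we have $\alpha=u_1$. For $j\ge2$, the vector $u_j-u_{j-1}$ has sum $0$, is orthogonal to $u_j$, and has squared length $3/k_j$. So $\sum_i\alpha_i=1$ and
\[
\sum_i\alpha_i^2=\frac{1+3(2^j-2)^2}{4^{j+1}}\le1,
\]
as the lemma requires. The audit is the measurement of Lemma~\ref{lem:audit} with $k=k_J$ and $\beta=-(2^J-1)$. Its remaining effect $I-\sum_aF_a$ gives the fine.

\paragraph{IC.}
Fix $w\in[-U,U]^D$. Let $f_j=k_j^{-1}\sum_{i\le k_j}w^{(i)}$, with $f_0=0$. Write
\[
O_y(w)=O-2^{-J}P\Big(I-\sum_aF_a\Big),
\]
where $O$ collects the payoffs of the outcomes in $[D]$, so that $\|O\|\le U$. By Lemma~\ref{lem:signed}, stage $j$ contributes $(1-2^{-j})f_j\Psi-(1-2^{-(j-1)})f_{j-1}\Psi$ to $O\Psi$. These terms telescope. Adding the audit's contribution from Lemma~\ref{lem:audit} gives
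\[
O\Psi=(1-2^{-J})f_J\Psi+2^{-J}(w\cdot y)\Psi-(1-2^{-J})(f_J-w\cdot y)\Psi=(w\cdot y)\Psi.
\]
This holds for every $w$, so the honest outcome distribution is $y$. Moreover, the Hermitian operator $O-(w\cdot y)I$ annihilates $\Psi$ and has norm at most $2U$. Since $P\ge3\cdot2^JU$,
\[
O_y(w)-(w\cdot y)I\preceq\Big(2U-\tfrac34\,2^{-J}P\Big)(I-\Psi\Psi^\dagger)\preceq0.
\]
The gadget is therefore $0$-sound.

\paragraph{Communication complexity.}
For $j\le J_0$ we have $m_j\le1+k_j\log\big(e(1+D/k_j)\big)=O\big(4^j(J_0-j+1)\big)$. Hence $\sum_j2^{-j}m_j=O(2^{J_0})=O(\sqrt D)$. Also $2^{-J}D=O(\sqrt D+DU/P)$. Lemma~\ref{lem:compile} completes the proof.
\end{proof}

\section{$\varepsilon$-IC Quantum Protocols with Smaller Fines}\label{sec:approx}

With fewer qubits we cannot cancel the first-order gain, but we can make it expensive to collect. A buyer who perturbs only a few copies risks failing a frequent symmetry test. A buyer who perturbs many copies is much more likely to fail the audit.

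\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Set
\[
L=\lceil\log D\rceil,\quad J=\lceil\log(D/K)\rceil\le L,\quad k_j=\big\lceil2^jK/L^2\big\rceil,\quad P=\max\Big\{2^{J+2}U,\ \frac{2L^3U^2}{\varepsilon K}\Big\}.
\]

\paragraph{Protocol implementation.}
The honest state is $\Psi=\psi_y^{\otimes k_J}$. The first $k_j$ copies are in $R_1,\dots,R_j$, and each copy takes $L$ qubits; a register may be empty. For $j\le J$, let $\Pi_j$ project the first $k_j$ copies onto their symmetric subspace. Let $\Pi_{J+1}=\Psi\Psi^\dagger$. Stage $j$ measures $\{\Pi_j,I-\Pi_j\}$ and imposes the fine on the second result. Otherwise it measures the first copy in the computational basis and returns the result. The honest outcome distribution is clearly $y$.

\paragraph{Communication complexity.}
We have $\sum_{j\le J}2^{-j}m_j\le\sum_{j\le J}2^{-j}k_jL\le K+L$ and $2^{-J}D\le K$. So the cost in Lemma~\ref{lem:compile} is $O(K)$.

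\paragraph{$\varepsilon$-IC.}
Fix $w\in[-U,U]^D$. Let $f_j=k_j^{-1}\sum_{i\le k_j}w^{(i)}$ for $j\le J$, and $f_{J+1}=(w\cdot y)I$. Then
\[
O_y(w)=O-P\sum_{j=1}^{J+1}p_j(I-\Pi_j),\qquad O=\sum_{j=1}^{J+1}p_j\Pi_jw^{(1)}\Pi_j.
\]
Note that $\Pi_jw^{(i)}\Psi=f_j\Psi$ whenever copy $i$ is among those that $\Pi_j$ tests. Consequently
\[
\zeta:=(O-w\cdot y)\Psi=\sum_{j=1}^J2^{-j}(f_j-f_{J+1})\Psi=\sum_{j=2}^{J+1}(1-2^{1-j})\zeta_j,
\]
where
\[
\zeta_j=(f_{j-1}-f_j)\Psi=(I-\Pi_j)(f_{j-1}-w\cdot y)\Psi.
\]
Each $\zeta_j$ is orthogonal to $\Psi$. Also $\|\zeta_j\|^2\le U^2/k_{j-1}$, because $\|(f_{j-1}-w\cdot y)\Psi\|^2$ is the variance of an average of $k_{j-1}$ independent variables in $[-U,U]$.

Let $\xi$ be a unit vector and put $d_j=\|(I-\Pi_j)\xi\|$. Splitting $\xi$ along $\Psi$ and $\Psi^\perp$ gives
\[
\langle\xi,O\xi\rangle-w\cdot y\le2|\langle\xi,\zeta\rangle|+2Ud_{J+1}^2\le\sum_{j=2}^{J+1}\frac{2Ud_j}{\sqrt{k_{j-1}}}+2Ud_{J+1}^2.
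\]
Since $p_{J+1}P-2U\ge2^{-(J+1)}P$, subtracting the fines yields
\[
\langle\xi,O_y(w)\xi\rangle-w\cdot y\le\sum_{j=2}^{J+1}\Big(\frac{2Ud_j}{\sqrt{k_{j-1}}}-2^{-j}Pd_j^2\Big)\le\sum_{j=2}^{J+1}\frac{2^jU^2}{k_{j-1}P}\le\frac{2JL^2U^2}{KP}\le\varepsilon.
\]
So the gadget is $\varepsilon$-sound, and Lemma~\ref{lem:compile} proves part~1.

\paragraph{From $\varepsilon$-IC to IC.}
We use the standard discounting argument (see~\cite{GW18,RZ25}). Take $\varepsilon=\delta^2R/4$, multiply every payment by $1-\delta/2$, and suggest a best response to each type.

Best responses exist. Indeed, every consistent sequence $(\rho_e)$ as in Lemma~\ref{lem:compile} is realized by a buyer who keeps a purification. These sequences form a compact set in the product topology, and utility is continuous on it because payments are bounded and the stopping rule is fixed. The new protocol is IC and IR.

Let $(V,Q)$ and $(V',Q')$ be the expected value and undiscounted payment of a type's old and new strategies. Then
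\[
V'-(1-\delta/2)Q'\ge V-(1-\delta/2)Q\qquad\text{and}\qquad V-Q\ge V'-Q'-\varepsilon.
\]
Adding these gives $Q'\ge Q-2\varepsilon/\delta$. The revenue is therefore at least $(1-\delta/2)^2R\ge(1-\delta)R$.
\end{proof}

\begin{remark}[Fines of infinite mean]\label{rem:infinite}
The measurements above do not depend on $\varepsilon$ or $P$. Suppose that we leave the model and make the fine a random amount, equal to $2^i$ with probability $2^{-i}$ for $i\ge1$. A strategy that is fined with positive probability then has utility $-\infty$. Any other strategy gains at most $\varepsilon$ for every $\varepsilon>0$. With such a fine, $O(\log B)$ qubits suffice for exact IC and exact revenue.
\end{remark}

\part{Lower bound}\label{part:lower}

\section{A Prior That Fixes the Menu}\label{sec:prior}

We treat the two valuation classes together. In each case we choose a set $\cB$ of bundles and a base valuation $b\in(0,1]^\cB$ that attains its maximum, $1$, at a unique bundle $\top$.
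\begin{itemize}
\item \textbf{Unit-demand.} $\cB$ consists of the singletons and $b(\{i\})=i/n$. All our types will rank the items in the same order as $b$, so we identify each nonempty bundle with its highest item.
\item \textbf{Submodular.} $\cB$ consists of all nonempty bundles and $b(S)=\sqrt{|S|/n}$. This function satisfies the monotonicity and submodularity inequalities strictly.
\end{itemize}
Valuations and lotteries are now vectors in $\R^\cB$, with any missing probability going to the empty bundle. Let $\cB'=\cB\setminus\{\top\}$, and let $\one$ and $\one'$ be the indicator vectors of $\cB$ and $\cB'$. We extend vectors in $\R^{\cB'}$ by zero.

\subsection{The Lotteries}

Put $m=\lfloor|\cB'|/3\rfloor$, $\mu=m-5$, and $t_0=\lfloor\mu/16\rfloor$. Fix a code $\cC\subseteq\{0,1\}^\mu$ with minimum distance at least $\mu/4$ and size $N\ge2^{\mu/8}$. A greedy choice gives one, because by Hoeffding's inequality a ball of radius $\mu/4$ contains at most an $e^{-\mu/8}$ fraction of the cube.

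Let $\nu=2^{t_0+4}\mu N$. A \emph{label} is a pair $\ell=(z,s)\in\cC\times[\nu]$. Give the labels distinct numbers $\theta_\ell\in[0,1]$, and set
\[
y(\ell)=\big(z_1,\dots,z_\mu,\ s/\nu,\ \theta_\ell,\theta_\ell^2,\theta_\ell^3,\theta_\ell^4\big)\in[0,1]^m.
\]
The codeword carries the hardness, the coordinate $s$ will serve a pigeonhole argument, and the powers of $\theta_\ell$ make every two lotteries adjacent.

Choose $m$ disjoint triples $(\lo_a,\md_a,\hi_a)$ in $\cB'$, each ordered by $b$. Choose $\alpha_a\in[0,1]$ with $\alpha_ab(\lo_a)+(1-\alpha_a)b(\hi_a)=b(\md_a)$. Writing $e_S$ for the standard basis vectors, define the lottery
\[
x_\ell=\frac1m\sum_{a=1}^m\Big(y_a(\ell)\,e_{\md_a}+(1-y_a(\ell))\big(\alpha_ae_{\lo_a}+(1-\alpha_a)e_{\hi_a}\big)\Big).
\]
The number $c=b\cdot x_\ell\in(0,1)$ does not depend on $\ell$. With $w_a=m\,e_{\md_a}$ we have
\[
\one'\cdot x_\ell=1,\qquad w_a\cdot x_\ell=y_a(\ell).
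\]
In particular, any three of the $x_\ell$ are linearly independent, by the Vandermonde determinant.

\subsection{The Types}

For $\ell\ne\ell'$ let $\cN_{\ell\ell'}=\{g\in\R^{\cB'}:g\cdot x_\ell=g\cdot x_{\ell'}=0\}$. A linear combination of $\one'$ and the $w_a$ gives a vector $g^0\in\cN_{\ell\ell'}$ with
\[
g^0\cdot x_k=-(\theta_k-\theta_\ell)^2(\theta_k-\theta_{\ell'})^2\qquad\text{for every label }k.
\]
This is strictly negative for $k\ne\ell,\ell'$. By taking points near $g^0$, we can therefore choose a finite set $\Gamma_{\ell\ell'}=\Gamma_{\ell'\ell}$ that affinely spans $\cN_{\ell\ell'}$ and satisfies $g\cdot x_k\le0$ for all $g\in\Gamma_{\ell\ell'}$ and all $k$. Let $\Gamma_\ell=\bigcup_{\ell'\ne\ell}\Gamma_{\ell\ell'}$. Define the \emph{high} types $v_g$ and the \emph{low} types $v_\ell$ by
\[
v_g=(1-c)\one+b+g,\qquad\bar v_\ell=\frac1{|\Gamma_\ell|}\sum_{g\in\Gamma_\ell}v_g,\qquad v_\ell=\frac{\one+\bar v_\ell}2.
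\]

Every type is a positive combination of $\one$ and a vector $b+g$, where $g$ is in the convex hull of the sets $\Gamma_\ell$. Scale all these sets by a sufficiently small positive constant. Then every type is positive and has its maximum at $\top$. In the unit-demand case it ranks the items as $b$ does, and in the submodular case it is monotone and submodular. The high types satisfy
\[
v_g(\top)=h:=2-c\in(1,2),\qquad v_g\cdot x_k=1+g\cdot x_k.
\]

The prior draws a label $\ell$ uniformly. With probability $1/3$ it outputs $v_\ell$, and otherwise it outputs $v_g$ for a uniform $g\in\Gamma_\ell$.

\begin{lemma}[The optimal menu is forced]\label{lem:prior}
In every revenue-optimal IC and IR mechanism for this prior, each low type $v_\ell$ receives $x_\ell$ and pays $1$, and each high type has utility $0$.
\end{lemma}

\begin{proof}
Offer each $x_\ell$ at price $1$ and $\top$ at price $h$. No type gets positive utility from any offer. Type $v_\ell$ is willing to buy $x_\ell$, and the high types are willing to buy $\top$. This gives revenue $(1+2h)/3$.

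Now take any IC and IR mechanism, and fix $\ell$. Suppose that $v_\ell$ receives $x$ and pays $p$. Let $\bar u\ge0$ be the average utility of the types $v_g$ with $g\in\Gamma_\ell$. IR for $v_\ell$ and IC for these high types give
\[
2p\le\one\cdot x+\bar v_\ell\cdot x,\qquad\bar v_\ell\cdot x-p\le\bar u,
\]
and hence $p\le\one\cdot x+\bar u$. The high types pay at most $h-\bar u$ on average. So the revenue conditioned on $\ell$ is at most
\[
\frac p3+\frac23(h-\bar u)\le\frac{\one\cdot x+2h-\bar u}3\le\frac{1+2h}3.
\]
An optimal mechanism attains equality for every $\ell$. Thus $\bar u=0$ and $p=\one\cdot x=1$, and all high types have utility $0$.

IC now gives $v_g\cdot x\le1$ for each $g\in\Gamma_\ell$, while IR for $v_\ell$ gives $\bar v_\ell\cdot x\ge1$. Hence $v_g\cdot x=1$ for all $g\in\Gamma_\ell$. Taking differences, $x$ is orthogonal to every $\cN_{\ell\ell'}$. So its restriction to $\cB'$ lies in the span of $x_\ell$ and $x_{\ell'}$ for every $\ell'\neq\ell$, and by linear independence it is a multiple of $x_\ell$. We conclude that $x=\lambda x_\ell+(1-\lambda)e_\top$ for some $\lambda$. Finally, $1=v_g\cdot x=\lambda+(1-\lambda)h$ forces $\lambda=1$.
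\end{proof}

\section{Limitations of Exactly Optimal Quantum Protocols}\label{sec:lower}

\begin{theorem*}[Theorem~\ref{thm:lower} restated]
Every IC and IR protocol with optimal revenue for the prior of Section~\ref{sec:prior} has expected communication $K=\Omega(\sqrt{|\cB|})$.
\end{theorem*}

We derive the theorem from two lemmas, which are proved afterwards. Both concern block matrices $G$ whose blocks $G[z',z]$ are indexed by codewords. For $\sigma\in\{\pm1\}^\mu$, let $X_\sigma$ be the block-diagonal matrix whose $z$-th block is $(\sigma\cdot z/\sqrt\mu)I$.

\begin{lemma}[A matrix from a protocol]\label{lem:matrix}
Given a protocol as in the theorem, there is a Hermitian block matrix $G$ such that:
\begin{enumerate}
\item $\rank G\le4\cdot2^{t_0}$;
\item $\Tr G[z,z]=1$ for all but at most $20\cdot2^{t_0}$ codewords $z$;
\item $\|[X_\sigma,G]\|_1\le12mKN/(t_0\sqrt\mu)$ for every $\sigma$.
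\end{enumerate}
\end{lemma}

\begin{lemma}[Small commutators force large rank]\label{lem:rank}
If $G$ is Hermitian and $\|[X_\sigma,G]\|_1\le\eta$ for every $\sigma$, then
\[
\rank G\ge\big|\{z\in\cC:\Tr G[z,z]\ge1\}\big|-20\eta.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The two lemmas give
\[
24\cdot2^{t_0}\ge N\Big(1-\frac{240mK}{t_0\sqrt\mu}\Big).
\]
Since $N\ge2^{\mu/8}$ and $t_0\le\mu/16$, the left side is at most $N/2$ for large $n$. Therefore $K\ge t_0\sqrt\mu/(480m)=\Omega(\sqrt{|\cB|})$.
\end{proof}

\subsection{First-Order Conditions}\label{sub:first}

Fix a protocol as in the theorem. Call the suggested strategy of $v_\ell$ \emph{strategy $\ell$}. By Lemma~\ref{lem:prior}, it produces the lottery $x_\ell$ with expected payment $1$. By padding, we may assume that all these strategies start with the same memory in the state $|0\rangle$, large enough that they need no fresh qubits during the first $t_0$ transmissions.

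Consider the moment when $t\le t_0$ qubits have been transmitted. Let $\cS_t$ be the seller's space, where $\cS_0=\C$, and let $\cH_t^\ell$ be the buyer's space under strategy $\ell$. Let $\Phi_t^\ell\in\cS_t\otimes\cH_t^\ell$ be the unnormalized state on the branch where the protocol has not ended. Then $\|\Phi_t^\ell\|^2$ is the probability that at least $t$ qubits are sent.

For a real function $w$ on outcomes, let $E_t^\ell(w)$ be the observable on $\cS_t\otimes\cH_t^\ell$ that gives the expectation of $w$ if play continues with strategy $\ell$. It is linear in $w$, and $\|E_t^\ell(w)\|\le\|w\|_\infty$. We view each $w\in\R^{\cB'}$ as the function on outcomes that looks only at the bundle and vanishes outside $\cB'$.

Take direct sums over the labels: $\cH_t=\bigoplus_\ell\cH_t^\ell$, $\Phi_t=\bigoplus_\ell\Phi_t^\ell$, and $E_t(w)=\bigoplus_\ell E_t^\ell(w)$. Our main object is the anti-Hermitian operator
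\[
M_t(w)=\Tr_{\cS_t}\big[E_t(w),\Phi_t\Phi_t^\dagger\big]\qquad\text{on }\cH_t,
\]
with blocks $M_t(w)[\ell',\ell]:\cH_t^\ell\to\cH_t^{\ell'}$.

\begin{lemma}[Basic properties]\label{lem:basic}
The following hold for every $w$.
\begin{enumerate}
\item $\rank M_t(w)\le2^{t+1}$.
\item The principal submatrix of $M_t(w)$ on a set $F$ of labels has trace norm at most $2\|w\|_\infty\sum_{\ell\in F}\|\Phi_t^\ell\|^2$.
\item Let $t<t_0$, and let $q$ be the next qubit sent. If the seller sends it, then
\[
M_t(w)=\Tr_qM_{t+1}(w).
\]
If the buyer sends it, then
\[
M_{t+1}(w)=\Tr_q\big(VM_t(w)V^\dagger\big),
\]
where $V$ is the direct sum of his unitaries under the different strategies.
\end{enumerate}
\end{lemma}

\begin{proof}
The vector $\Phi_0$ has Schmidt rank $1$. Local operators do not increase Schmidt rank, and sending a qubit at most doubles it. So $\Phi_t$ has Schmidt rank at most $2^t$, as in the standard argument of~\cite{Kre95}. With $W=E_t(w)\Phi_t$ we have $M_t(w)=\Tr_{\cS_t}(W\Phi_t^\dagger-\Phi_tW^\dagger)$, which gives (1). Restricting this formula to $F$ gives (2).

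On the seller's turn, $\Phi_{t+1}=A_\perp\Phi_t$ and
\[
E_t(w)=\sum_ow(o)A_o^\dagger A_o+A_\perp^\dagger E_{t+1}(w)A_\perp.
\]
The sum over terminating outcomes acts only on $\cS_t$, so it contributes nothing to $M_t(w)$. Cycling $A_\perp$ and $A_\perp^\dagger$ under the partial trace turns the remaining term into $\Tr_qM_{t+1}(w)$. On the buyer's turn, $\Phi_{t+1}=V\Phi_t$ and $E_{t+1}(w)=VE_t(w)V^\dagger$, and $q$ joins the space that is traced out.
\end{proof}

The next lemma is where we use exact IC and the boundedness of payments.

\begin{lemma}[First-order conditions]\label{lem:first}
For $t\le t_0$ and $\ell\ne\ell'$ there are operators $\Lambda_t[\ell',\ell]$ such that, for all $w\in\R^{\cB'}$,
\begin{equation}\label{eq:first}
M_t(w)[\ell',\ell]=(w\cdot x_{\ell'}-w\cdot x_\ell)\,\Lambda_t[\ell',\ell],\qquad M_t(w)[\ell,\ell]=0.
\end{equation}
Moreover, $\Lambda_t[\ell',\ell]^\dagger=\Lambda_t[\ell,\ell']$ and $\Lambda_0[\ell',\ell]=|0\rangle\langle0|$.
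\end{lemma}

\begin{proof}
Fix $g\in\Gamma_{\ell\ell'}$, and let $\pi_g$ be the utility of $v_g$ as a function of the outcome, including the payment. This function is bounded. Strategies $\ell$ and $\ell'$ both give $v_g$ utility $0$. By Lemma~\ref{lem:prior} and IC, no strategy gives him more.

Consider the following deviation. The buyer prepares a flag qubit in a uniform superposition and runs strategy $\ell$ or $\ell'$ controlled on it. At time $t$ he applies $e^{\lambda Y}$ to his memory, where $Y$ is any anti-Hermitian operator on $\cH_t^\ell\oplus\cH_t^{\ell'}$. He then continues as before. (If it is the seller's turn, this operation commutes with hers and can be made part of his next turn.) Put $\Phi=\Phi_t^\ell\oplus\Phi_t^{\ell'}$ and $E=E_t^\ell(\pi_g)\oplus E_t^{\ell'}(\pi_g)$. His utility is
\[
\text{constant}+\tfrac12\big\langle\Phi,e^{-\lambda Y}Ee^{\lambda Y}\Phi\big\rangle,
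\]
where the constant accounts for the branches that have already ended.

This function is smooth and has a maximum at $\lambda=0$. Hence
\[
0=\langle\Phi,[E,Y]\Phi\rangle=-\Tr\big(Y\,M_t(\pi_g)|_{\ell,\ell'}\big),
\]
where $M_t(\pi_g)|_{\ell,\ell'}$ is the principal submatrix on the two labels. Taking $Y$ to be this submatrix shows that it is zero.

Since $\pi_g-\pi_{g'}=g-g'$ and $\Gamma_{\ell\ell'}$ affinely spans $\cN_{\ell\ell'}$, we get $M_t(w)|_{\ell,\ell'}=0$ for all $w\in\cN_{\ell\ell'}$. Every strategy $k$ ends in $\cB'$ with probability $1$, and $0\preceq E_t(\one')\preceq I$. So $E_t(\one')\Phi_t=\Phi_t$, and $M_t(\one')=0$. Therefore the linear map $w\mapsto M_t(w)|_{\ell,\ell'}$ vanishes on the whole hyperplane $\{w:w\cdot x_\ell=w\cdot x_{\ell'}\}$.

This gives the first identity in~\eqref{eq:first}. The second follows because $w\mapsto M_t(w)[\ell,\ell]$ vanishes on two different hyperplanes. The symmetry of $\Lambda_t$ holds because $M_t(w)$ is anti-Hermitian.

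Finally, at $t=0$ the identity $M_0(w)[\ell,\ell]=0$ says that $|0\rangle$ is an eigenvector of $E_0^\ell(w)$. Its eigenvalue is the expectation $w\cdot x_\ell$. Hence $M_0(w)[\ell',\ell]=(w\cdot x_{\ell'}-w\cdot x_\ell)|0\rangle\langle0|$.
\end{proof}

\subsection{Completing the Diagonal}

\begin{proof}[Proof of Lemma~\ref{lem:matrix}]
We restrict to the labels with one well-chosen value $s^*$, and use the smaller values of $s$ to fill in the missing diagonal blocks.

\paragraph{Choosing $s^*$.}
Call $s$ \emph{cheap} if the expected communication of strategy $(z,s)$, averaged over $z$, is at most $6K$. The low types have total probability $1/3$, so by Markov's inequality at least $\nu/2$ values are cheap.

Let $\mathbf M_t$ be the matrix obtained by stacking $M_t(w_1),\dots,M_t(w_\mu)$ vertically. Its rank is at most $\mu2^{t+1}$. Call $s$ \emph{new} for $(t,z)$ if some column of $\mathbf M_t$ in block $(z,s)$ lies outside the span of the columns in the blocks $(z,s')$ with $s'<s$. For each $(t,z)$, at most $\mu2^{t+1}$ values are new. Summing over $z$ and $t\le t_0$, fewer than $N\mu2^{t_0+2}<\nu/2$ values are new for any pair.

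We can thus fix a cheap $s^*$ that is never new. Then there are matrices $C_{t,z,s}$ such that
\begin{equation}\label{eq:span}
M_t(w_a)[\ell',(z,s^*)]=\sum_{s<s^*}M_t(w_a)[\ell',(z,s)]\,C_{t,z,s}
\end{equation}
for all $t\le t_0$, $z\in\cC$, $a\le\mu$, and labels $\ell'$.

\paragraph{A completion of low rank.}
For all $z',z\in\cC$, including $z'=z$, define
\[
\widetilde G_t[z',z]=\sum_{s<s^*}\Lambda_t[(z',s^*),(z,s)]\,C_{t,z,s}.
\]
Applying~\eqref{eq:first} to $w_{\mu+1}$, which reads the coordinate $s/\nu$, gives
\[
\widetilde G_t[z',z]=\sum_{s<s^*}M_t(w_{\mu+1})[(z',s^*),(z,s)]\cdot\frac{\nu\,C_{t,z,s}}{s^*-s}.
\]
So $\widetilde G_t$ is a submatrix of $M_t(w_{\mu+1})$ multiplied on the right by another matrix. Its rank is therefore at most $2^{t+1}$.

For $z'\ne z$, choose $a\le\mu$ with $z'_a\ne z_a$. Take $\ell'=(z',s^*)$ in~\eqref{eq:span}, apply~\eqref{eq:first} to both sides, and divide by $z'_a-z_a$. This gives
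\begin{equation}\label{eq:offdiag}
\widetilde G_t[z',z]=\Lambda_t[(z',s^*),(z,s^*)]\qquad(z'\ne z).
\end{equation}
For $t\ge1$, let $G_t$ be the Hermitian part of $\widetilde G_t$. Let $G_0$ be the rank-one matrix all of whose blocks are $|0\rangle\langle0|$. By Lemma~\ref{lem:first}, every $G_t$ satisfies~\eqref{eq:offdiag}, and $\rank G_t\le2^{t+2}$. We take $G=G_{t_0}$, which proves (1).

\paragraph{Traces of the diagonal blocks.}
The maps in Lemma~\ref{lem:basic}(3) act block by block. By~\eqref{eq:first}, the blocks of $\Lambda_t$ obey the same recursion as those of $M_t(w)$. Depending on whose turn it is, one of the matrices
\[
G_t-\Tr_qG_{t+1}\qquad\text{or}\qquad G_{t+1}-\Tr_q(VG_tV^\dagger)
\]
is therefore block-diagonal, where $V$ is restricted to the labels $(z,s^*)$. Its rank is at most $5\cdot2^{t+2}$, so at most that many of its blocks are nonzero. For every other $z$ we have $\Tr G_{t+1}[z,z]=\Tr G_t[z,z]$. All diagonal blocks of $G_0$ have trace $1$, and summing over $t<t_0$ proves (2).

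\paragraph{Commutators.}
Let $w_\sigma=\sum_{a\le\mu}\sigma_ae_{\md_a}$. Then $\|w_\sigma\|_\infty=1$ and $w_\sigma\cdot x_{(z,s)}=\sigma\cdot z/m$. By~\eqref{eq:first} and~\eqref{eq:offdiag}, $[X_\sigma,G]$ equals $m/\sqrt\mu$ times the principal submatrix of $M_{t_0}(w_\sigma)$ on the labels $(z,s^*)$. The diagonal blocks of both are zero. Since $s^*$ is cheap, Markov's inequality gives
\[
\sum_z\big\|\Phi_{t_0}^{(z,s^*)}\big\|^2\le6KN/t_0.
\]
Lemma~\ref{lem:basic}(2) now proves (3).
\end{proof}

\subsection{Small Commutators Force Large Rank}

Since $G$ need not be positive semidefinite, we need a version of~\eqref{eq:PS} for positive parts. Estimates of this kind are known in much greater generality~\cite{Ric15}; we include a short proof with an explicit constant.

\begin{lemma}\label{lem:sqrt}
For Hermitian $G$ and $G'$, we have $\big\|\sqrt{G_+}-\sqrt{G'_+}\big\|_2^2\le4\|G-G'\|_1$.
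\end{lemma}

\begin{proof}
Let $\eta=\|G-G'\|_1$, and let $\Pi$ and $\Pi'$ project onto the ranges of $G_+$ and $G'_+$. With respect to $\Pi$ and $I-\Pi$, write
\[
\sqrt{G_+}=\begin{pmatrix}A_0&0\\0&0\end{pmatrix},\qquad\sqrt{G'_+}=\begin{pmatrix}A_1&A_2\\A_2^\dagger&A_3\end{pmatrix}.
\]
Since $\|\Pi'-\Pi\|\le1$ and $\Tr((\Pi-\Pi')G)\ge0$, we have
\[
\eta\ge\Tr\big((\Pi'-\Pi)(G'-G)\big)\ge\Tr\big((\Pi'-\Pi)G'\big)=\|A_2\|_2^2+\|A_3\|_2^2+\Tr(\Pi G'_-).
\]
Also $A_1^2-A_0^2=\Pi(G'-G)\Pi+\Pi G'_-\Pi-A_2A_2^\dagger$. So~\eqref{eq:PS} gives
\[
\|A_1-A_0\|_2^2\le\eta+\Tr(\Pi G'_-)+\|A_2\|_2^2.
\]
Adding $2\|A_2\|_2^2+\|A_3\|_2^2$ to both sides and using the first inequality bounds the total by $4\eta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
Let $A=\sqrt{G_+}$ and $Z_\sigma=e^{iX_\sigma}$. Integrating the derivative of $e^{i\lambda X_\sigma}Ge^{-i\lambda X_\sigma}$ over $\lambda\in[0,1]$ gives $\|Z_\sigma GZ_\sigma^\dagger-G\|_1\le\eta$. By Lemma~\ref{lem:sqrt},
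\[
\sum_{z',z}\big|e^{i\sigma\cdot(z'-z)/\sqrt\mu}-1\big|^2\,\|A[z',z]\|_2^2=\|Z_\sigma AZ_\sigma^\dagger-A\|_2^2\le4\eta.
\]
Average this over uniform $\sigma$. For codewords at Hamming distance $d\ge\mu/4$, the coefficient averages to
\[
2-2\cos(1/\sqrt\mu)^d\ge2-2e^{-d/(2\mu)}\ge2-2e^{-1/8}>1/5.
\]
Writing $\kappa_z=\sum_{z'\ne z}\|A[z',z]\|_2^2$, we obtain $\sum_z\kappa_z\le20\eta$.

Let $\Pi$ project onto the range of $A$, and let $\Pi_z$ project onto block $z$. Suppose that $\Tr G[z,z]\ge1$. Then $a_z:=\|A\Pi_z\|_2^2=\Tr G_+[z,z]\ge1$. Since $A=\Pi A$,
\[
a_z-\kappa_z=\|\Pi_z\Pi A\Pi_z\|_2^2\le\|\Pi_z\Pi\|_2^2\,\|A\Pi_z\|_2^2=a_z\Tr\Pi[z,z].
\]
Hence $\Tr\Pi[z,z]\ge1-\kappa_z/a_z\ge1-\kappa_z$. Summing over these $z$ and using $\rank G\ge\Tr\Pi$ proves the lemma.
\end{proof}

\end{document}
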